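\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FL}{FBL\langle \mathbb{L}\rangle}
\newcommand{\HQ}{\mathcal{Q}}
\newcommand{\ab}{(\mathbf{a},\mathbf{b})}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Projectivity constants of free Banach lattices]{Projectivity constants of free Banach lattices generated by a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every distributive lattice $\LL$ and every $\lambda>1$ we determine whether the free Banach lattice $\FL$ is $\lambda$-projective. This happens if and only if either $\LL$ is finite, or $\lambda>2$, $\LL$ is bounded and the associated compact space $K_\LL$ is an absolute neighborhood retract. So the projectivity constant is always $1$, $2$ or $\infty$. For countable lattices we replace the condition on $K_\LL$ by a stability condition on finite posets of prime filters. As an application, a sublattice of a finite product of linearly ordered sets generates an $\infty$-projective Banach lattice if and only if it is countable and bounded.
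\end{abstract}

\maketitle

\section{Introduction}

Projective Banach lattices entered the literature together with the free ones, in the work of B.~de Pagter and A.~W.~Wickstead \cite{dPW15}. The free Banach lattice $FBL(A)$ over a set $A$ has a convenient model, found in \cite{ART18}. It is the closed vector sublattice generated by the evaluations $\delta_a(\omega)=\omega(a)$, $a\in A$, among the functions $f\colon[-1,1]^A\To\R$ for which the norm
\begin{equation}\label{eqnorm}
\|f\|=\sup\Big\{\sum_{i=1}^n|f(\omega_i)| : \omega_1,\dots,\omega_n\in[-1,1]^A,\ \sup_{a\in A}\sum_{i=1}^n|\omega_i(a)|\le 1\Big\}
\end{equation}
is finite. Its elements are continuous and positively homogeneous.

The free Banach lattice $\FL$ over a lattice $\LL$ was constructed in \cite{ARA18}. Its model is obtained by taking $A=\LL$ above and replacing the cube by the set $\LL^*$ of lattice homomorphisms $\LL\To[-1,1]$. The restriction $R\colon FBL(\LL)\To\FL$ is a quotient map, that is, it induces a lattice isometry of $FBL(\LL)/\ker R$ onto $\FL$. All our lattices are distributive and have at least two elements. A lattice is \emph{bounded} if it has a minimum $m$ and a maximum $M$, and in that case we put
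$$K_\LL=\{x^*\in\LL^* : |x^*(m)|\vee|x^*(M)|=1\}\subseteq[-1,1]^\LL .$$

Avil\'es and Rodr\'iguez Abell\'an \cite{ara19} showed that $\FL$ is $1^+$-projective when $\LL$ is finite. Later, Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{AMRR} proved that $\FL$ is $\infty$-projective exactly when $\LL$ is bounded and $K_\LL$ is an absolute neighborhood retract (ANR). Their proof gives $\lambda$-projectivity for every $\lambda>2$. They left the optimal constants open, and they pointed out a gap in the argument of \cite{ara19} that was meant to rule out $1^+$-projectivity for countably infinite bounded chains. More recently, Kania and Niwi\'nski \cite{KN} showed that $\R\oplus_\infty\ell_1$ is $\infty$-projective but not $1^+$-projective, so the two notions are known to differ in general. Further structural results on $\FL$ appear in \cite{BT}. To our knowledge, the optimal constant has not been found for any infinite $\LL$ with $\FL$ $\infty$-projective.

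Our purpose is to sharpen the characterization of \cite{AMRR} in two directions. Section \ref{SecConstant} settles the quantitative problem for all lattices. We prove that $\FL$ is $\lambda$-projective if and only if either $\LL$ is finite, or $\lambda>2$, $\LL$ is bounded and $K_\LL$ is an ANR (Theorem \ref{ThmMain}). In particular, $\FL$ is $1^+$-projective only for finite $\LL$, and the claim withdrawn from \cite{ara19} is true.

The second direction is to recognize the ANR condition inside $\LL$. In Section \ref{SecFinite} we attach to $\LL$ inverse systems of finite posets, made of chains of prime filters of its finite sublattices, and call $\LL$ \emph{stable} if each system has the pro-homotopy type of a finite polyhedron. In Section \ref{SecCriterion} we show that, for countable $\LL$, the Banach lattice $\FL$ is $\infty$-projective if and only if $\LL$ is bounded and stable (Theorem \ref{ThmStable}). We also show that countability is necessary unless $\LL$ has an uncountable subset on which homomorphisms into $[0,1]$ can be prescribed arbitrarily (Proposition \ref{PropIndep}). For lattices that do have such a subset, Theorem \ref{ThmMain} applies, but we have no order-theoretic substitute for the ANR condition.

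Section \ref{SecExamples} contains the applications. The main one is that a sublattice of a finite product of chains generates an $\infty$-projective Banach lattice if and only if it is countable and bounded (Theorem \ref{ThmChains}). The case of one chain is \cite[Theorem 4.4]{AMRR}.

\section{The projectivity constant of $\FL$}\label{SecConstant}

We begin with the definitions and with the results that we take from earlier work.

\begin{defn}
Let $\lambda>1$. A Banach lattice $P$ is \emph{$\lambda$-projective} if every Banach lattice homomorphism $T\colon P\To X/J$, where $J$ is a closed ideal of a Banach lattice $X$, lifts to a Banach lattice homomorphism $P\To X$ of norm at most $\lambda\|T\|$. It is \emph{$\infty$-projective} if this holds for some $\lambda>1$, and \emph{$1^+$-projective} if it holds for all $\lambda>1$. The infimum of the admissible $\lambda$ is the \emph{projectivity constant} of $P$.
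\end{defn}

A compact Hausdorff space is an ANR if and only if it is homeomorphic to a retract of an open subset of a cube $[0,1]^\Gamma$. Neighborhood retracts of ANRs are ANRs.

\begin{thm}\label{ThmKnown}
Let $\LL$ be a lattice.
\begin{enumerate}[(i)]
\item \cite[Theorem 3.3]{ara19} If $\LL$ is finite, then $\FL$ is $1^+$-projective.
\item \cite[Theorems 2.7 and 3.8]{AMRR} $\FL$ is $\infty$-projective if and only if $\LL$ is bounded and $K_\LL$ is an ANR. In that case it is $2$-lattice isomorphic to $C(K_\LL)$, which is $1^+$-projective by \cite[Theorem 1.4]{AMR}. Hence it is $\lambda$-projective for every $\lambda>2$.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{lifting} of $\LL$ is a lattice homomorphism $x\mapsto\varphi_x$ from $\LL$ into $FBL(\LL)$ such that $\varphi_x(x^*)=x^*(x)$ for all $x\in\LL$ and $x^*\in\LL^*$.
\end{defn}

If $\FL$ is $\lambda$-projective, then $R$ has a right inverse $u$ which is a Banach lattice homomorphism of norm at most $\lambda$. So $\varphi_x=u(\delta_x)$ is a lifting with $\sup_x\|\varphi_x\|\le\lambda$.

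We use two standard facts on distributive lattices. First, if $y\not\le x$, there is a lattice homomorphism $p\colon\LL\To\{0,1\}$ with $p(x)=0$ and $p(y)=1$. Second, an infinite lattice contains an infinite chain. Indeed, if $c_0<\dots<c_n$ is a maximal chain, then the map $x\mapsto((x\vee c_{i-1})\wedge c_i)_{i=1}^n$ is injective, and so $|\LL|\le 2^n$.

The next proposition is the key estimate. Testing a lifting on truncated homomorphisms is an idea from \cite[Lemma 4.1]{ara19}. Here the truncations are allowed to overlap, but only on a set where a further, negative, test point vanishes.

\begin{prop}\label{PropLower}
If $\LL$ is infinite, then every lifting of $\LL$ satisfies $\sup_{x\in\LL}\|\varphi_x\|\ge 2$.
\end{prop}

\begin{proof}
The lattice contains a strictly monotone sequence. The functions $\omega\mapsto-\varphi_x(-\omega)$ form a lifting of the opposite lattice and have the same norms, so we may assume that there is a sequence $x_1<x_2<\cdots$. Take lattice homomorphisms $p_n\colon\LL\To\{0,1\}$ with $p_n(x_n)=0$ and $p_n(x_{n+1})=1$. Let $p$ be a cluster point of $(p_n)$ in $\{0,1\}^\LL$. Then $p$ is a lattice homomorphism and $p(x_n)=0$ for every $n$.

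Fix $N\in\N$. We choose recursively integers $k_1<\dots<k_N$ and finite sets $F_1,\dots,F_N\subseteq\LL$ such that
\begin{enumerate}[(a)]
\item $p_{k_j}$ coincides with $p$ on $F_1\cup\dots\cup F_{j-1}$;
\item the point $\omega_j=p_{k_j}\chi_{F_j}$ satisfies $\varphi_{x_{k_j+1}}(\omega_j)>1-\frac1N$.
\end{enumerate}
We can obtain (a) because $p$ is a cluster point. We can then obtain (b) because $\varphi_{x_{k_j+1}}$ is continuous and takes the value $1$ at $p_{k_j}\in\LL^*$. Put $\omega_0=p-1$, which belongs to $\LL^*$. We claim that
\begin{equation}\label{eqtest}
\Big(1-\frac1N\Big)|\omega_0(y)|+\frac1N\sum_{j=1}^N|\omega_j(y)|\le1\qquad\text{for every }y\in\LL.
\end{equation}
If $p(y)=1$, then $\omega_0(y)=0$ and this is clear. Suppose that $p(y)=0$. If $\omega_i(y)\ne0$ for some $i\ge1$, then $y\in F_i$, and (a) gives $\omega_j(y)=0$ for all $j>i$. So at most one of $\omega_1(y),\dots,\omega_N(y)$ is nonzero, and \eqref{eqtest} follows.

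Now let $x=x_{k_N+1}$. We have $\varphi_x(\omega_0)=p(x)-1=-1$. Since the lifting preserves the order, (b) gives $\varphi_x(\omega_j)>1-\frac1N$ for $1\le j\le N$. By \eqref{eqnorm}, \eqref{eqtest} and positive homogeneity,
$$\|\varphi_x\|\ge\Big(1-\frac1N\Big)|\varphi_x(\omega_0)|+\frac1N\sum_{j=1}^N|\varphi_x(\omega_j)|\ge 2-\frac2N.$$
As $N$ was arbitrary, the proof is complete.
\end{proof}

A small enlargement of $FBL(\LL)$ excludes the value $2$ as well.

\begin{thm}\label{ThmMain}
Let $\LL$ be a lattice and $\lambda>1$. Then $\FL$ is $\lambda$-projective if and only if one of the following conditions holds:
\begin{enumerate}[(i)]
\item $\LL$ is finite;
\item $\lambda>2$, $\LL$ is bounded and $K_\LL$ is an ANR.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{ThmKnown}, we only have to show that $\FL$ is not $2$-projective when $\LL$ is infinite and bounded. Let $\mathbf 1\in\LL^*$ be the constant function $1$, and let $c$ be the space of convergent sequences. Consider the closed sublattice
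$$X=\{(f,t)\in FBL(\LL)\times c:\lim_n t_n=f(\mathbf 1)\}$$
of the product, with the equivalent lattice norm
$$\|(f,t)\|=\max\Big\{\|f\|+\sup_n\frac{|t_n|}{n},\ \sup_n|t_n|\Big\}.$$
The map $Q\colon X\To\FL$ given by $Q(f,t)=Rf$ is a contractive lattice homomorphism. Given $f$ and $N$, put $t_n=0$ for $n<N$ and $t_n=f(\mathbf 1)$ for $n\ge N$. Then $\|(f,t)\|\le(1+\frac1N)\|f\|$. Since $R$ is a quotient map, it follows that $Q$ is a quotient map too.

Suppose that $\FL$ is $2$-projective. Then there is a Banach lattice homomorphism $u\colon\FL\To X$ with $Q\circ u=id$ and $\|u\|\le2$. Write $u(\delta_x)=(\varphi_x,t^x)$, and note that $x\mapsto\varphi_x$ is a lifting. Since $\lim_n t^m_n=\varphi_m(\mathbf 1)=1$, we can fix $n$ with $t^m_n>0$. For every $x\in\LL$ we have $t^x_n\ge t^m_n$, and therefore
$$\|\varphi_x\|\le\|u(\delta_x)\|-\frac{t^x_n}{n}\le 2-\frac{t^m_n}{n}.$$
This contradicts Proposition \ref{PropLower}.
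\end{proof}

\begin{cor}
The projectivity constant of $\FL$ equals $1$ if $\LL$ is finite. It equals $2$, and is not attained, if $\LL$ is infinite and bounded and $K_\LL$ is an ANR. It is infinite in all other cases.
\end{cor}

\section{Relation between $K_\LL$ and the finite sublattices of $\LL$}\label{SecFinite}

In this section $\LL$ is bounded. It is convenient to work with the compact space
$$\Delta(\LL)=\{s\in\LL^*: s(m)=0,\ s(M)=1\}\subseteq[0,1]^\LL.$$
Notice that $h\circ s\in\Delta(\LL)$ whenever $s\in\Delta(\LL)$ and $h\colon[0,1]\To[0,1]$ is nondecreasing and fixes $0$ and $1$.

\begin{lem}\label{LemDelta}
$K_\LL$ is an ANR if and only if $\Delta(\LL)$ is an ANR.
\end{lem}

\begin{proof}
Affine rescaling retracts the open subset $\{x^*: x^*(m)<x^*(M)\}$ of $K_\LL$ onto $\{x^*:x^*(m)=-1,\ x^*(M)=1\}$, which is homeomorphic to $\Delta(\LL)$. This proves one implication.

Conversely, let $\rho\colon U\To\Delta(\LL)$ be a retraction, with $U$ open in $[0,1]^\LL$. Take a continuous $\theta\colon[0,1]^\LL\To[0,1]$ which equals $1$ on $\Delta(\LL)$ and has support inside $U$. The product $\Phi=\theta\rho$, extended by zero, maps $[0,1]^\LL$ continuously into $\LL^*$ and is the identity on $\Delta(\LL)$. For $\omega\in[-1,1]^\LL$ put $d=\omega(M)-\omega(m)$ and
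$$r(\omega)=\omega(m)+d\,\Phi\Big(\Big(\frac{\omega-\omega(m)}{d}\vee0\Big)\wedge1\Big)\quad\text{if }d>0.$$
If $d\le0$, let $r(\omega)$ be the constant function $\omega(m)$. Then $r$ is a continuous retraction of $[-1,1]^\LL$ onto $\LL^*$. Dividing $r(\omega)$ by $|r(\omega)(m)|\vee|r(\omega)(M)|$, on the open set where this number is positive, gives a neighborhood retraction onto $K_\LL$.
\end{proof}

For a sublattice $G$ containing $m$ and $M$, let $P(G)$ be the set of $\{0,1\}$-valued elements of $\Delta(G)$, with the pointwise order. This is the poset of prime filters of $G$.

\begin{defn}\label{DefStable}
Let $k\in\N$ and $\mathbf a,\mathbf b\in\LL^k$. For each finite sublattice $G$ containing $m$, $M$ and all the $a_i$ and $b_i$, let
$$Y_G\ab=\{(p_1,\dots,p_k)\in P(G)^k: p_1\ge\dots\ge p_k,\ p_i(a_i)=0,\ p_i(b_i)=1\ \forall i\},$$
with the product order. These posets form an inverse system under restriction. We say that $\LL$ is \emph{stable} if, for all $k$, $\mathbf a$ and $\mathbf b$, the system of order complexes $(|Y_G\ab|)_G$ is isomorphic in the pro-homotopy category to a single finite polyhedron, possibly empty.
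\end{defn}

The system is directed because finitely generated distributive lattices are finite. The condition holds, for instance, if the restriction maps are homotopy equivalences from some index on. In general, an inverse system of finite polyhedra satisfies it if and only if its limit has the shape of a finite polyhedron. Homotopy equivalent compact spaces have the same shape. See \cite[Chapter I]{MS} for these facts.

We relate the systems above to the following closed subsets of $\Delta(\LL)$, which we call \emph{$k$-boxes}:
$$B\ab=\Big\{s\in\Delta(\LL): s(a_i)\le\frac{i-1}{k}\ \text{ and }\ s(b_i)\ge\frac ik\ \text{ for }1\le i\le k\Big\}.$$

\begin{lem}\label{LemBoxRetract}
The intersection of two $k$-boxes is a $k$-box. Every $k$-box is a neighborhood retract of $\Delta(\LL)$.
\end{lem}

\begin{proof}
We have $B\ab\cap B(\mathbf a',\mathbf b')=B(\mathbf a\vee\mathbf a',\mathbf b\wedge\mathbf b')$. For the second assertion, put
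$$\eta(s)=\max_{1\le i\le k}\max\Big\{0,\ s(a_i)-\frac{i-1}k,\ \frac ik-s(b_i)\Big\}.$$
For $0\le\eta<\frac1{2k}$, let $h_\eta\colon[0,1]\To[0,1]$ be the continuous function which equals $j/k$ at the points within distance $\eta$ of $j/k$, for $0\le j\le k$, and is affine in between. Then $h_0$ is the identity, and $s\mapsto h_{\eta(s)}\circ s$ retracts the open set $\{s:\eta(s)<\frac1{2k}\}$ onto $B\ab$.
\end{proof}

\begin{prop}\label{PropBox}
The box $B\ab$ is homotopy equivalent to $\varprojlim_G|Y_G\ab|$. Consequently, $\LL$ is stable if and only if all its boxes have the shape of finite polyhedra.
\end{prop}

\begin{proof}
We use the standard triangulation of a finite-dimensional cube. In it, the order complex of a poset $Y\subseteq\{0,1\}^J$ consists of the $z\in[0,1]^J$ such that $\chi_{\{z>t\}}\in Y$ for all $t\in[0,1)$. A function $s\colon G\To[0,1]$ belongs to $\Delta(G)$ if and only if $\chi_{\{s>t\}}\in P(G)$ for all $t\in[0,1)$. It follows that the inverse limit is
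$$E=\{(s_1,\dots,s_k)\in\Delta(\LL)^k: s_1\ge\dots\ge s_k,\ s_i(a_i)=0,\ s_i(b_i)=1\ \forall i\}.$$
Write $B=B\ab$ and $c_i(t)=((kt-i+1)\vee0)\wedge1$, so that $c_1\ge\dots\ge c_k$. Define
$$\iota(s)=(c_1\circ s,\dots,c_k\circ s),\qquad\kappa(s_1,\dots,s_k)=\frac1k\sum_{i=1}^kc_i\circ s_i.$$
Clearly $\iota$ maps $B$ into $E$. Let $(s_1,\dots,s_k)\in E$ and $s=\kappa(s_1,\dots,s_k)$. We claim that
\begin{equation}\label{eqlevel}
s(x)>t\iff s_i(x)>t\qquad\text{whenever }\tfrac{i-1}k\le t<\tfrac ik.
\end{equation}
If $s_i(x)>t$, then $c_j(s_j(x))=1$ for $j<i$ and $c_i(s_i(x))>kt-i+1$, so $s(x)>t$. If $s_i(x)\le t$, then $c_j(s_j(x))=0$ for $j>i$ and $c_i(s_i(x))\le kt-i+1$, so $s(x)\le t$. This proves \eqref{eqlevel}. It follows that $s\in\Delta(\LL)$, that $s\in B$, and that $c_i\circ s=c_i\circ s_i$ for every $i$.

Thus $\iota\kappa(s_1,\dots,s_k)=(c_i\circ s_i)_i$. The maps
$$(s_i)_i\mapsto\big(((1-\tau)c_i+\tau\, id)\circ s_i\big)_i,\qquad\tau\in[0,1],$$
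form a homotopy in $E$ from $\iota\kappa$ to the identity. On the other hand, $\kappa\iota(s)=h\circ s$, where $h=\frac1k\sum_ic_i\circ c_i$ is continuous, nondecreasing and fixes every $j/k$. So $s\mapsto((1-\tau)h+\tau\,id)\circ s$ is a homotopy in $B$ from $\kappa\iota$ to the identity.
\end{proof}

\section{Projectivity of $\FL$ in terms of $\LL$}\label{SecCriterion}

To pass from the shape of the boxes to the ANR property we need a topological criterion. We will use two deep theorems. The first one, due to West \cite{West}, says that every compact metrizable ANR is homotopy equivalent to a finite polyhedron. The second one is Chapman's complement theorem \cite{Chapman}: two $Z$-sets in the Hilbert cube have the same shape if and only if their complements are homeomorphic.

Let $\HQ=\prod_{n\ge0}[0,1]$ with the metric $d(x,y)=\sum_{n\ge 0}2^{-n}|x_n-y_n|$, and let $\HQ_0=\{x\in\HQ:x_0=0\}$. Every compact subset of $\HQ_0$ is a $Z$-set in $\HQ$. The following lemma is a form of the compressibility of neighborhoods studied by Siebenmann, Guillou and H\"ahl \cite{SGH}. We prove the version that we need.

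\begin{lem}\label{LemCompress}
Let $Z\subseteq\HQ_0$ be a nonempty compact set with the shape of a finite polyhedron, and let $U\supseteq Z$ be open in $\HQ$. There is an open set $N$, with $Z\subseteq N\subseteq U$, which has the following property. For every open $W\supseteq Z$ there are an open set $O$, with $Z\subseteq O\subseteq N$, and a homotopy $\phi\colon N\times[0,1]\To U$ such that $\phi_0$ is the inclusion, $\phi_1(N)\subseteq W$, and $\phi_t(x)=x$ for all $x\in O$ and $t\in[0,1]$.
\end{lem}

\begin{proof}
Assume first that $Z$ is homeomorphic to a finite polyhedron, and let $\rho$ be a retraction of an open neighborhood onto $Z$. Choose $\alpha\in(0,1)$ such that $U$ contains the $\alpha$-neighborhood of $Z$, and put $N=\{x:d(x,\rho(x))<\alpha\}$. Given $W$, choose $\beta\in(0,\alpha)$ such that $W$ contains the closed $\beta$-neighborhood of $Z$, and put $O=\{x:d(x,\rho(x))<\beta/2\}$. Let $\theta\colon N\To[0,1]$ be continuous, equal to $0$ on $O$ and equal to $1$ where $d(x,\rho(x))\ge\beta$. Let $e(x)$ be the point obtained from $\rho(x)$ by changing its zeroth coordinate to $\beta$, and define
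$$\phi_t(x)=(1-t\theta(x))\,x+t\theta(x)\,e(x).$$
Balls are convex, so $d(\phi_t(x),\rho(x))<\alpha$ and $d(\phi_1(x),\rho(x))\le\beta$. Hence $\phi$ is as required. Moreover, $\phi_t(N\setminus Z)$ misses $Z$, since either $\phi_t(x)=x$ or $\phi_t(x)\notin\HQ_0$.

In general, let $Z'\subseteq\HQ_0$ be a copy of a finite polyhedron with the shape of $Z$. By Chapman's theorem there is a homeomorphism $h\colon\HQ\setminus Z\To\HQ\setminus Z'$. It preserves compact sets, so $U\mapsto\HQ\setminus h(\HQ\setminus U)$ is a bijection between the open neighborhoods of $Z$ and those of $Z'$. We transfer $U$, $N$, $W$ and $O$ by this bijection. If $\phi'$ is the homotopy constructed above for $Z'$, we take $\phi_t=h^{-1}\circ\phi'_t\circ h$ on $N\setminus Z$ and $\phi_t=id$ on $O$. These two sets are open and cover $N$, and the formulas agree on their intersection.
\end{proof}

The next criterion is a shape-theoretic relative of the classical fact that a metrizable space is an ANR if it has an open base whose nonempty finite intersections are homotopically trivial.

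\begin{prop}\label{PropANR}
Let $K$ be a compact metric space. Suppose that for every $\varepsilon>0$ it has a finite closed cover $B_1,\dots,B_n$ by sets of diameter less than $\varepsilon$ such that every nonempty intersection $B_\sigma=\bigcap_{i\in\sigma}B_i$, where $\emptyset\ne\sigma\subseteq\{1,\dots,n\}$, has the shape of a finite polyhedron. Then $K$ is an ANR.
\end{prop}

\begin{proof}
We may assume that $K\subseteq\HQ_0$ and that diameters are measured with $d$.

\smallskip
\emph{Claim. For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that the set $V=\{x\in\HQ:d(x,K)\le\delta\}$ has the following property. For every open $W\supseteq K$ there is a continuous $r\colon V\To W$ with $r|_K=id_K$ and $d(r(x),x)\le3\varepsilon$ for all $x\in V$.}
\smallskip

The claim implies the proposition. Indeed, let $V^l$ be the set given by the claim for $\varepsilon=2^{-l}$, and take $r_l\colon V^l\To\operatorname{int}V^{l+1}$ as in the claim. Then the maps $r_l\circ\dots\circ r_1$ converge uniformly to a retraction of $V^1$ onto $K$.

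To prove the claim, fix a cover by nonempty sets as in the statement, and let $\Sigma$ be the family of those $\sigma\neq\emptyset$ with $B_\sigma\ne\emptyset$. By recursion on $|\sigma|$, choose for $\sigma\in\Sigma$ an open set $U_\sigma\supseteq B_\sigma$ which is contained in the $\varepsilon$-neighborhood of $B_\sigma$ and in $N_{\sigma'}$ for all nonempty $\sigma'\subsetneq\sigma$. Then let $N_\sigma$ be given by Lemma \ref{LemCompress} for $B_\sigma$ and $U_\sigma$. For every nonempty $\sigma\subseteq\{1,\dots,n\}$ put
$$V_\sigma=\{x\in V: d(x,B_i)=d(x,K)\text{ for all }i\in\sigma\}.$$
These sets are compact, and
$$V=\bigcup_iV_{\{i\}},\qquad V_\sigma\cap V_{\sigma'}=V_{\sigma\cup\sigma'},\qquad V_\sigma\cap K=B_\sigma.$$
As $\delta$ decreases to $0$, the set $V_\sigma$ decreases to $B_\sigma$. So we can fix $\delta<\varepsilon$ such that $V_\sigma\subseteq N_\sigma$ for $\sigma\in\Sigma$ and $V_\sigma=\emptyset$ for $\sigma\notin\Sigma$.

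Now let $W$ be given. Again by recursion on $|\sigma|$, put
$$W_\sigma=W\cap\bigcap_{\emptyset\ne\sigma'\subsetneq\sigma}O_{\sigma'},$$
and let $O_\sigma$ and $\phi^\sigma\colon N_\sigma\times[0,1]\To U_\sigma$ be given by Lemma \ref{LemCompress} for $W_\sigma$. We construct a continuous $H\colon V\times[0,n]\To\HQ$ such that $H(x,t)=x$ whenever $t=0$ or $x\in K$, and such that, for $\sigma\in\Sigma$ and $x\in V_\sigma$,
\begin{enumerate}[(a)]
\item $H(x,t)\in U_\sigma$ for all $t$;
\item $H(x,t)$ is constant for $t\ge n-|\sigma|+1$, with value in $W_\sigma$.
\end{enumerate}
The map is prescribed on $K\times[0,n]$. We extend it over the sets $V_\sigma\times[0,n]$ one at a time, in decreasing order of $j=|\sigma|$. When we reach $\sigma$, the part of $V_\sigma$ already treated is the closed set
$$A=B_\sigma\cup\bigcup_{\tau\supsetneq\sigma}V_\tau.$$
For $\tau\in\Sigma$ with $\tau\supsetneq\sigma$ we have $U_\tau\subseteq N_\sigma$ and $W_\tau\subseteq O_\sigma$. Hence $H(A\times[0,n])\subseteq N_\sigma$ and, for $x\in A$, the point $H(x,t)$ is constant for $t\ge n-j$ and lies in $O_\sigma$. The set $N_\sigma$ is open in $\HQ$, so it is an ANR for metrizable spaces. By Borsuk's homotopy extension theorem (see \cite{vMill}), the restriction of $H$ to $A\times[0,n-j]$ extends to a homotopy $V_\sigma\times[0,n-j]\To N_\sigma$ which starts at the inclusion. For $x\in V_\sigma$ and $t\ge n-j$ we put
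$$H(x,t)=\phi^\sigma\big(H(x,n-j),\ \min\{1,t-n+j\}\big).$$
This agrees with the previous definition on $A$, because $\phi^\sigma$ fixes the points of $O_\sigma$. It also satisfies (a) and (b), so the construction is complete.

Finally, let $r=H(\cdot,n)$. It maps $V$ into $W$ and fixes $K$. If $x\in V_{\{i\}}$, then both $x$ and $r(x)$ lie in $U_{\{i\}}$, whose diameter is at most $3\varepsilon$.
\end{proof}

We can now characterize projectivity for countable lattices.

\begin{thm}\label{ThmStable}
Let $\LL$ be a countable lattice. Then $\FL$ is $\infty$-projective if and only if $\LL$ is bounded and stable.
\end{thm}

\begin{proof}
By Theorem \ref{ThmKnown} and Lemma \ref{LemDelta}, we may assume that $\LL$ is bounded, and we must show that the metrizable space $\Delta(\LL)$ is an ANR if and only if $\LL$ is stable.

If $\Delta(\LL)$ is an ANR, then so is every box, by Lemma \ref{LemBoxRetract}. West's theorem and Proposition \ref{PropBox} show that $\LL$ is stable.

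Suppose now that $\LL$ is stable. Fix a finite $F\subseteq\LL$ and $k\in\N$. For each function $j\colon F\To\{1,\dots,k\}$, the set
$$\Big\{s\in\Delta(\LL):\frac{j(x)-1}k\le s(x)\le\frac{j(x)}k\ \text{ for all }x\in F\Big\}$$
is the $k$-box with $a_i=\bigvee\{x\in F:j(x)<i\}$ and $b_i=\bigwedge\{x\in F:j(x)>i\}$. Here an empty supremum means $m$ and an empty infimum means $M$. These boxes cover $\Delta(\LL)$, and their diameters are uniformly as small as we wish if $F$ and $k$ are large. Their intersections are boxes, so they have the shape of finite polyhedra by Proposition \ref{PropBox}. Proposition \ref{PropANR} finishes the proof.
\end{proof}

Countability is not necessary in general, since bounded free lattices of any size generate $\infty$-projective Banach lattices \cite[Lemma 4.1]{AMRR}. We show next that all uncountable examples share a feature of the free ones.

\begin{defn}
A set $A\subseteq\LL$ is \emph{strongly independent} if every function $A\To[0,1]$ extends to a lattice homomorphism $\LL\To[0,1]$.
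\end{defn}

The following proof combines a fixed point argument with the $\Delta$-system method used for chains in \cite[Theorem 4.4]{AMRR}.

\begin{prop}\label{PropIndep}
If $\FL$ is $\infty$-projective, then every uncountable subset of $\LL$ contains an uncountable strongly independent set.
\end{prop}

\begin{proof}
Fix a lifting $(\varphi_x)$. By uniform continuity, for each $x\in\LL$ there is a finite $F_x\subseteq\LL$ such that $|\varphi_x(\omega)-\varphi_x(\omega')|<\frac14$ whenever $\omega$ and $\omega'$ agree on $F_x$. By the $\Delta$-system lemma, the given set has an uncountable subset $A$ such that $F_x\cap F_y$ is a fixed finite set $S$ for all distinct $x,y\in A$.

The lattice homomorphisms $p\colon\LL\To\{0,1\}$ separate points. So there are only finitely many $x$ for which $p(x)$ is a function of $p|_S$. For every other $x$ there are two such homomorphisms $p_x$ and $q_x$ with $p_x|_S=q_x|_S$, $p_x(x)=0$ and $q_x(x)=1$. Passing to an uncountable subset, we may assume that they exist for all $x\in A$ and that $p_x|_S$ does not depend on $x$.

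For $t\in[0,1]^A$, define $\omega_t\in[0,1]^\LL$ as $(1-t_x)p_x+t_xq_x$ on $F_x$ for each $x\in A$, and as $0$ elsewhere. It is well defined and depends continuously on $t$. The function $g_x(t)=\varphi_x(\omega_t)$ is less than $\frac14$ when $t_x=0$ and greater than $\frac34$ when $t_x=1$.

Given $f\colon A\To[0,1]$, put $\alpha_x=\frac14+\frac12f(x)$. By the Schauder--Tychonoff theorem, the map
$$t\mapsto\big(((t_x+\alpha_x-g_x(t))\vee0)\wedge1\big)_{x\in A}$$
has a fixed point $t\in[0,1]^A$. If $g_x(t)<\alpha_x$, then $t_x=1$, so $g_x(t)>\frac34\ge\alpha_x$, which is absurd. The inequality $g_x(t)>\alpha_x$ is excluded in the same way. Hence $g_x(t)=\alpha_x$ for all $x\in A$, and
$$y\mapsto\big((2\varphi_y(\omega_t)-\tfrac12)\vee0\big)\wedge1$$
is a lattice homomorphism $\LL\To[0,1]$ that extends $f$.
\end{proof}

Together with Theorems \ref{ThmMain} and \ref{ThmStable}, this gives the following.

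\begin{cor}\label{CorIntrinsic}
Let $\LL$ be an infinite lattice without uncountable strongly independent subsets, and let $\lambda>1$. Then $\FL$ is $\lambda$-projective if and only if $\lambda>2$ and $\LL$ is countable, bounded and stable.
\end{cor}

\section{Examples and applications}\label{SecExamples}

We first verify stability for sublattices of finite products of chains. We regard posets as spaces through their order complexes, and we use three known facts.
\begin{itemize}
\item Two order-preserving maps $f\le g$ are homotopic \cite[1.3]{Quillen}.
\item An order-preserving map $f\colon W\To Y$ is a homotopy equivalence if $\{v\in W:f(v)\ge y\}$ is contractible for every $y\in Y$ \cite[Proposition 1.6]{Quillen}.
\item Among the sets of words over a finite alphabet that are closed under taking subwords, there is no infinite strictly decreasing sequence. This is Higman's lemma \cite{Higman}. A subword is obtained by deleting letters, not necessarily consecutive ones.
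\end{itemize}
Below, all words and subwords are nonempty.

\begin{prop}\label{PropChainsStable}
Let $C_1,\dots,C_w$ be linearly ordered sets, and let $\LL$ be a sublattice of $C_1\times\dots\times C_w$ which has a minimum and a maximum. Then $\LL$ is stable.
\end{prop}

\begin{proof}
Let $G$ be a finite sublattice containing $m$ and $M$. Say that $p\in P(G)$ has \emph{type} $l\in\{1,\dots,w\}$ if $p(x)\le p(y)$ for all $x,y\in G$ with $x(l)\le y(l)$. Restrictions preserve types, and two elements of the same type are comparable. Moreover, every $p\in P(G)$ has at least one type. Indeed, let $x=\min p^{-1}(1)$ and $y=\max p^{-1}(0)$. Since $x\not\le y$, there is $l$ with $x(l)>y(l)$, and then $p(z)=1$ if and only if $z(l)\ge x(l)$.

Fix $\mathbf a,\mathbf b\in\LL^k$ and write $Y_G=Y_G\ab$. Consider the finite alphabet $\{1,\dots,w\}^k$. An element $(p_1,\dots,p_k)$ of $Y_G$ has type $(l_1,\dots,l_k)$ if each $p_i$ has type $l_i$. A \emph{realization} of a word $\ell^0\ell^1\cdots\ell^n$ is a sequence $y^0\le y^1\le\dots\le y^n$ in $Y_G$ in which each $y^j$ has type $\ell^j$. Let $W_G$ be the set of words that have a realization. It is closed under taking subwords. We order it by declaring $v\preceq v'$ when $v'$ is a subword of $v$.

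Elements of $P(G)$ of the same type are comparable, so the pointwise maximum of two realizations of a word is again a realization of it. Thus each $v\in W_G$ has a greatest realization. Let $\tau_G(v)\in Y_G$ be its first term. A realization of $v$ restricts to a realization of any subword, whose first term is no smaller. So $\tau_G\colon W_G\To Y_G$ preserves the order.

We claim that $\tau_G$ is a homotopy equivalence. Fix $y\in Y_G$ and a type $\ell$ of $y$. The set $\{v\in W_G:\tau_G(v)\ge y\}$ contains the one-letter word $\ell$. It is invariant under the order-preserving map $v\mapsto\ell v$, because $y$ can be placed in front of the greatest realization of $v$. The inequalities $v\succeq\ell v\preceq\ell$ show that this set is contractible, and the claim follows.

If $G\subseteq H$, the restriction map $\pi\colon Y_H\To Y_G$ sends realizations to realizations. Hence $W_H\subseteq W_G$, and $\pi\circ\tau_H\le\tau_G$ on $W_H$. By Higman's lemma there is $G_0$ such that $W_{G_0}$ is minimal among the sets $W_G$, and then $W_G=W_{G_0}$ for all $G\supseteq G_0$. For $H\supseteq G\supseteq G_0$, the map $\pi\circ\tau_H$ is therefore homotopic to $\tau_G$, so $\pi$ is a homotopy equivalence. Thus the system $(|Y_G|)_G$ is isomorphic to $|Y_{G_0}|$ in the pro-homotopy category.
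\end{proof}

\begin{thm}\label{ThmChains}
Let $\LL$ be an infinite sublattice of a product of finitely many linearly ordered sets, and let $\lambda>1$. Then $\FL$ is $\lambda$-projective if and only if $\lambda>2$ and $\LL$ is countable and bounded.
\end{thm}

\begin{proof}
Let $w$ be the number of factors. Among any $w+1$ elements of $\LL$, one lies below the supremum of the others, since $w$ of them suffice to attain the maximum in every coordinate. No homomorphism takes the value $1$ at that element and $0$ at the others. So strongly independent sets have at most $w$ elements. Now apply Corollary \ref{CorIntrinsic} and Proposition \ref{PropChainsStable}.
\end{proof}

In particular, uncountable bounded chains are stable but do not generate $\infty$-projective Banach lattices. So the countability hypothesis cannot simply be dropped from Theorem \ref{ThmStable}.

\begin{rem}
Corollary \ref{CorIntrinsic} also applies when the chains of prime filters of $\LL$ have bounded length. Indeed, if a homomorphism takes $n$ distinct values on a strongly independent set, its level sets give a chain of at least $n-1$ prime filters. This covers Boolean algebras. An infinite Boolean algebra is not stable: the box $B(m,M)$, with $k=1$, is its Stone space, which is infinite and totally disconnected. We thus recover \cite[Theorem 4.6]{AMRR}.
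\end{rem}

We close by showing that the homotopy theory in Definition \ref{DefStable} reflects the problem itself: any criterion for countable lattices must detect the contractibility of an arbitrary finite polyhedron.

\begin{prop}
For every nonempty finite polyhedron $\Pi$ there is a countable bounded lattice $\LL$ with $\Delta(\LL)$ homeomorphic to $\Pi^\N$. For this lattice, $\FL$ is $\infty$-projective if and only if $\Pi$ is contractible.
\end{prop}

\begin{proof}
Let $G$ be the lattice of up-sets of the face poset of a triangulation of $\Pi$. Then $P(G)$ is that poset, so $\Delta(G)=|P(G)|$ is homeomorphic to $\Pi$. Let $\LL$ be the coproduct of countably many copies of $G$ in the category of bounded distributive lattices. Its universal property gives $\Delta(\LL)=\Delta(G)^\N$.

If $\Pi$ is contractible, it is an absolute retract, and so is $\Pi^\N$. Conversely, if $\Pi^\N$ is an ANR, then some basic open set is contractible within $\Pi^\N$. This set contains a full copy of one of the factors, and projecting the contraction onto that factor shows that $\Pi$ is contractible. The conclusion follows from Lemma \ref{LemDelta} and Theorem \ref{ThmKnown}.
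\end{proof}

\end{document}
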